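# An exact anytime-valid log-rank test for trials with staggered entry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patients enter a trial at different times, their hazards depend on time since entry, and the trial is monitored in calendar time. The log-rank statistic is then not a martingale, so sequential log-rank tests rest on asymptotic approximations. The anytime-valid log-rank test of ter Schure et al. (2024) is exact when the patients' clocks are aligned, and its extension to staggered entry was left open. We solve this problem. We replace the risk-set average in the log-rank statistic by a recursion over earlier entrants. The recursion forces the unknown compensator to be nonpositive. The resulting tests control the type I error in finite samples, for every baseline hazard and under outcome-dependent entry, allocation, withdrawal and stopping. With independent and identically distributed patients and any fixed entry schedule, this guarantee has no first-order cost: our e-process attains the optimal growth rate, and our statistic has the same Brownian limit as the log-rank statistic. Every one-sided group sequential log-rank boundary also has an exact version with the same asymptotic power.

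## 1 Staggered entry in sequentially monitored trials

Trials with a time-to-event endpoint are usually monitored with the log-rank test. When all patients enter together, the log-rank statistic is a martingale under the null hypothesis. In practice, entry is *staggered*. A patient who enters today can join the risk set of a failure that occurred last year, so past contributions to the statistic keep changing.

Jones and Whitehead (1979) proposed monitoring the statistic as if it were a Brownian motion. Tsiatis (1982), Sellke and Siegmund (1983) and Slud (1984) gave conditions under which this is asymptotically correct. Gu and Lai (1991) and Bilias et al. (1997) extended the theory, and Luo et al. (2013) allowed response-dependent allocation. All these guarantees are asymptotic.

The closest finite-sample result is the *anytime-valid log-rank test* of ter Schure et al. (2024), which rejects when Cox's partial likelihood ratio reaches $1/\alpha$. It is exact when patients share one time scale, or when they enter in groups that can serve as strata. Its authors leave staggered entry on the follow-up time scale unresolved. To our knowledge, no test has been available that is exact under adaptive staggered entry and retains the efficiency of the log-rank test.

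A related work is the analysis of competing intercurrent events by Lu et al. (2025). They merge informative events into a composite failure, let uninformative events censor that failure, and remove the effect of an unknown hazard through a martingale correction, in the tradition of Robins and Rotnitzky (1992). They study estimation at one fixed analysis. We study monitoring, where each interim look resembles one more uninformative event.

### 1.1 A trial with three patients

The partial likelihood ratio can exceed its nominal level under staggered entry. For a working hazard ratio $\theta$, it is the product over failures of $\theta^{A_i}$ divided by the average of $\theta^{A_j}$ in the corresponding risk set, where $A_i$ indicates treatment. Take $\theta=0.1$ and $\alpha=0.4$, so that the threshold is $2.5$.

Let $T_1,T_2,T_3$ be independent unit exponential failure times, and put $\xi_i=1-e^{-T_i}$. Each patient enters when the previous one fails. Patient 1 receives control and patient 2 receives treatment. Patient 3 receives treatment if and only if $\xi_1+\xi_2<1$.

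Suppose $\xi_1<\xi_2$. If patient 3 is treated and $\xi_3>\xi_1$, the final ratio is $3/1.2=2.5$. If patient 3 is a control and $\xi_3<\xi_2$, it is $6/(2.1\times1.1)>2.5$. The type I error is therefore at least
$$
\iint_{0<x_1<x_2<1}\max(1-x_1,x_2)\,dx_1\,dx_2=\frac5{12}>\alpha .
$$

One might group patients into batches and withhold data until the clocks in each batch can be aligned. This gives a valid test when the design ignores the accruing outcomes. It fails in the example, where a batch of three produces the same final ratio.

### 1.2 Our proposal and contribution

Patients pass any given follow-up time in the order in which they entered. At each follow-up time, we can therefore assign them weights one by one and keep the running total nonpositive. The unknown hazard multiplies this total, so its contribution has a known sign.

We obtain three results.

1. The weights give exact anytime-valid tests, and confidence sequences for the hazard ratio, under arbitrary adaptive designs.
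2. With $d$ expected failures, the logarithm of our e-process is within $O(d^{2/3})$ of an oracle log-likelihood ratio of order $d$. Under local alternatives the difference tends to zero. The bound needs no condition on the entry pattern, the censoring law or the tail of follow-up.
3. Our statistic has the usual Brownian limit. It also satisfies a finite-sample error bound for general monitoring boundaries, uniformly over hazards and adaptive designs.

Several ingredients are borrowed. Ramdas et al. (2022) showed that a process dominated by a different martingale under each null law can succeed where no common martingale exists. Our recursion resembles virtual queues in online control (Neely, 2010) and the telescoping update of Gibbs and Candès (2021). We prove optimality by comparison with one least favorable null law, as in Grünwald et al. (2024). The new step is to balance the weights separately at each follow-up time, in order of entry.

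### 1.3 Organization and notation

Section 2 describes the problem. Section 3 constructs the tests and establishes their validity. Section 4 studies efficiency, and Section 5 lists remaining questions. All proofs are in the supplementary material.

Throughout, $s$ denotes calendar time, $t$ denotes time since entry, and $W$ is a standard Brownian motion. We write $x_+=\max(x,0)$.

## 2 Setup and null hypothesis

### 2.1 Setup

Let $(\mathcal F_s)$ be the information available to the investigators, a filtration satisfying the usual conditions. Patients enter at stopping times $e_1\le e_2\le\cdots$, and $n(s)=\#\{i:e_i\le s\}$ is finite for each $s$. The arm $A_i\in\{0,1\}$ is known at time $e_i$.

Let $T_i$ be the time from entry to failure, which may be a composite of informative events. Let $C_i$ be the time to an uninformative event, such as relocation or administrative withdrawal. Only the first of the two is observed, at the stopping time $e_i+T_i\wedge C_i$. Define
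$$
Y_i(t)=1(T_i\wedge C_i\ge t),\qquad N_i(s)=1(e_i+T_i\le s,\ T_i\le C_i).
$$
The failure hazards $\lambda_0(t)$ and $\lambda_1(t)$ in the two arms are unknown locally integrable functions.

For weights $f=\{f_i(t)\}$, define the sum over failures, the sum over exposure, and the compensated sum:
$$
\mathcal N_s(f)=\sum_i f_i(T_i)N_i(s),\qquad
\mathcal X_s(f)=\sum_i\int_0^{(s-e_i)_+}f_i(t)Y_i(t)\,dt,
$$
$$
\mathcal M_s(f)=\mathcal N_s(f)-\mathcal X_s(f\lambda_A).
$$
Here $\lambda_A$ has components $\lambda_{A_i}(t)$. We call $f$ *predictable* if each process $s\mapsto f_i(s-e_i)1(s>e_i)$ is predictable.

### 2.2 Inferential goal and the challenge of two time scales

For a given $r>0$, we test
$$
H_0(r):\quad \lambda_1(t)\ge r\lambda_0(t)\ \text{ for all }t .
$$
The main case is $r=1$, which includes equal hazards. We seek an *e-process*: a nonnegative adapted process $\mathcal E$ with $E(\mathcal E_\sigma)\le1$ for every finite stopping time $\sigma$ and every null law.

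Consider a product over failures of factors $1+f_i(T_i)$. Under a common hazard $\lambda$, its drift at time $s$ is proportional to
$$
\sum_{i\text{ at risk}}f_i(s-e_i)\,\lambda(s-e_i).
$$
With simultaneous entry, $\lambda$ factors out and centered weights remove the drift. With distinct entry times, each term has its own unknown coefficient. The drift is then nonpositive for every $\lambda$ only if every weight is nonpositive, in which case the product never grows. We will instead control the drift accumulated since the start of the trial.

## 3 Finite-sample validity and basic tests

### 3.1 Assumption

**Assumption 1 (Uninformative design and censoring).** No two processes $N_i$ jump together, and
$$
N_i(s)-\int_0^{(s-e_i)_+}Y_i(t)\lambda_{A_i}(t)\,dt
$$
is an $(\mathcal F_s)$-local martingale for each $i$.

Assumption 1 says that the current risk of a patient under observation depends on the available information only through arm and time since entry. Entry, allocation and withdrawal may depend in any way on earlier failures and withdrawals. Censoring may differ between arms, and the allocation probabilities need not be known. The example in Section 1.1 satisfies the assumption.

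### 3.2 Balanced weights

We call bounded predictable weights $h$ *balanced* if
$$
h_i(t)\le0\ \text{ whenever }A_i=1,\qquad
\sum_{i=1}^nY_i(t)h_i(t)\le0\ \text{ for all }n\text{ and }t. \tag{1}
$$

**Theorem 1 (Validity of balanced weights).** Suppose Assumption 1 and $H_0(r)$ hold. Let $h$ be balanced, and put $f_i=r^{-A_i}h_i$.

(a) For all $s$, $\mathcal N_s(f)\le\mathcal M_s(f)$, and the right-hand side is a local martingale.

(b) If $\eta\ge0$ and $1+\eta f_i(t)\ge0$ for all $i$ and $t$, then
$$
\mathcal E_s=\prod_{i:N_i(s)=1}\{1+\eta f_i(T_i)\} \tag{2}
$$
is an e-process, and $\operatorname{pr}(\sup_s\mathcal E_s\ge1/\alpha)\le\alpha$ for every $\alpha\in(0,1)$.

The martingale in (a) involves the unknown hazards, but the statistic that it dominates does not.

### 3.3 A recursive construction

Fix $\theta\in(0,1]$. For each $t$, start from $B_1(t)=0$ and define
$$
\begin{aligned}
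m_i(t)&=1+\sum_{j<i}Y_j(t), & q_i(t)&=B_i(t)/m_i(t)^{1/3},\\
h_i(t)&=\theta^{A_i}q_i(t)-A_i, & B_{i+1}(t)&=B_i(t)-Y_i(t)h_i(t).
\end{aligned}\tag{3}
$$

**Proposition 1 (Balance of the recursion).** The weights in (3) are balanced. Moreover,
$$
0\le q_i(t)\le\frac1\theta,\qquad -1\le h_i(t)\le\frac1\theta,\qquad
0\le B_{n+1}(t)\le\frac1\theta\Big\{\sum_{i\le n}Y_i(t)\Big\}^{1/3}.
$$

We can read $B_i(t)$ as an account held at follow-up time $t$. Treated patients who pass $t$ pay into it, and later controls draw on it. For $\theta=1$, the value $q_i(t)$ is a running estimate of the treated fraction in the risk set. It takes the place of the risk-set average in the log-rank statistic.

When patient $i$ fails, we compute $h_i(T_i)$ in one pass through the earlier entrants. That value is never revised. The recursion needs no planned sample size.

### 3.4 Two exact tests

The first test corresponds to the partial likelihood ratio. For a working hazard ratio $\theta<1$, take $r=1$ and $\eta=1-\theta$ in (2). This gives
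$$
\mathcal E^\theta_s=\prod_{i:N_i(s)=1}\theta^{A_i}\{1+(1-\theta)q_i(T_i)\}, \tag{4}
$$
and we reject when $\mathcal E_s^\theta\ge1/\alpha$.

The second test corresponds to the log-rank statistic. Take $\theta=1$ in (3), and define
$$
U_s=\mathcal N_s(h),\qquad V_s=\mathcal N_s(h^2).
$$

**Corollary 1 (Exact tests and confidence sequences).** Suppose Assumption 1 holds.

(a) Under $H_0(1)$, $\mathcal E^\theta$ is an e-process, and $\operatorname{pr}(\sup_s\mathcal E^\theta_s\ge1/\alpha)\le\alpha$.

(b) Under $H_0(1)$, for $\eta\in(0,1)$ and $\psi(\eta)=-\log(1-\eta)-\eta$,
$$
\operatorname{pr}\{\eta U_s-\psi(\eta)V_s\ge\log(1/\alpha)\text{ for some }s\}\le\alpha .
$$

(c) Suppose $\lambda_1=r_0\lambda_0$ with $r_0>0$. For each $r$, let $\mathcal E(r)$ be (2) with the weights (3) and a prespecified $\eta(r)\in[0,r]$. With probability at least $1-\alpha$, the set $\{r:\mathcal E_s(r)<1/\alpha\}$ contains $r_0$ for all $s$.

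Part (b) is an exact straight-line boundary of the Jones–Whitehead type, with $\psi(\eta)$ in place of $\eta^2/2$. Averages of e-processes are e-processes, so we may mix over $\theta$. Averaging with the version that exchanges the arms gives a two-sided test of equal hazards.

## 4 Efficiency of the exact tests

We assess efficiency in the standard sampling model for staggered entry.

**Assumption 2 (Sampling model).** The entry times are fixed. The triples $(A_i,T_i,C_i)$ are independent and identically distributed. Given $A_i$, the time $T_i$ has hazard $\lambda_{A_i}$ and is independent of $C_i$. The filtration is generated by the observations.

Assumption 2 implies Assumption 1. Define
$$
y(t)=E\{Y_i(t)\},\qquad \pi(t)=\operatorname{pr}\{A_i=1\mid Y_i(t)=1\},\qquad
\bar\lambda=(1-\pi)\lambda_0+\pi\lambda_1,
$$
with $\pi=0$ where $y=0$. The expected number of failures and the log-rank information at time $s$ are
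$$
d(s)=\int_0^s n(s-t)y(t)\bar\lambda(t)\,dt,\qquad
I(s)=\int_0^s n(s-t)y(t)\pi(t)\{1-\pi(t)\}\bar\lambda(t)\,dt .
$$

### 4.1 Comparison with an oracle likelihood ratio

Suppose $\lambda_1=\theta\lambda_0$ with $0<\theta<1$. Let $P^*$ be the null law that gives both arms the hazard $\bar\lambda$ and leaves entry, allocation and censoring unchanged. Put
$$
\bar\theta(t)=1-(1-\theta)\pi(t),\qquad w_i^*(t)=\theta^{A_i}/\bar\theta(t),
$$
so that $\lambda_A=w^*\bar\lambda$. The likelihood ratio $L_s$ of the true law to $P^*$ on $\mathcal F_s$ satisfies
$$
\log L_s=\mathcal N_s(\log w^*)-\mathcal X_s\{(w^*-1)\bar\lambda\}. \tag{5}
$$
Computing $L_s$ would require the baseline hazard and the censoring laws.

**Theorem 2 (Oracle inequality).** Suppose Assumption 2 holds and $\lambda_1=\theta\lambda_0$ with $0<\theta<1$. Fix $s$ with $d=d(s)>0$, and put $\eta=1-\theta$ and
$$
\Delta=7\theta^{-5/2}\eta d^{1/3}+3\theta^{-4}\eta^2d^{2/3}.
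$$

(a) $E\big(\sup_{s'\le s}|\log\mathcal E^\theta_{s'}-\log L_{s'}|\big)\le\Delta$.

(b) For every e-process $\mathcal E'$ for the null of equal hazards and every stopping time $\sigma\le s$,
$$
E(\log\mathcal E'_\sigma)\le E(\log L_\sigma)\le E(\log\mathcal E^\theta_\sigma)+\Delta .
$$

(c) $E(\log L_s)\ge2\eta^2I(s)^2/d$.

Suppose $I(s)/d$ stays away from zero, as it does when both arms remain represented in the risk sets. For fixed $\theta$, the optimal expected log-evidence grows linearly in $d$, and our loss is $O(d^{2/3})$. For $\eta$ of order $d^{-1/2}$, the optimal value is of constant order, and our loss is $O(d^{-1/6})$. Part (b) holds even for competitors that know the allocation and censoring laws.

### 4.2 Asymptotic properties under local alternatives

Let $v$ be a planned amount of information, and let $\sigma(u)=\inf\{s:V_s\ge uv\}$ be the time at which the fraction $u$ is reached.

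**Theorem 3 (Brownian limit).** Consider trials indexed by $v\to\infty$, each satisfying Assumption 2, with $\lambda_1=(1-\delta v^{-1/2})\lambda_0$ for a fixed real $\delta$. Suppose there are times $s_v$ with $d(s_v)=O(v)$ and $\liminf I(s_v)/v>1$. Then $\sup_{s\le s_v}|V_s-I(s)|=o_P(v)$, and
$$
\{v^{-1/2}U_{\sigma(u)}\}_{0\le u\le1}\ \Longrightarrow\ \{W(u)+\delta u\}_{0\le u\le1}
$$
in the uniform topology.

This is the limit that Sellke and Siegmund (1983) obtained for the log-rank statistic, on the same information scale. The baseline hazard, the censoring laws and the entry schedule may all change with $v$. For $\eta=\delta_0v^{-1/2}$ we have $\psi(\eta)\sim\eta^2/2$, so the boundary in Corollary 1(b) converges to that of Wald's one-sided test of drift zero against drift $\delta_0$.

### 4.3 Group sequential boundaries

Many trials use other boundaries, such as that of O'Brien and Fleming (1979). Let $\mathcal J\subset(0,1]$ be a nonempty compact set of information fractions, and let $b$ be continuous on $\mathcal J$. For $\epsilon\ge0$, define
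$$
D_\epsilon=\sup\{W(u')-b(u):\ u\in\mathcal J,\ u'\ge0,\ |u'-u|\le4\epsilon^2\}.
$$
The nominal level of the boundary is $\alpha=\operatorname{pr}(D_0\ge0)$. The *test with shift $\kappa$* rejects if, for some $u\in\mathcal J$,
$$
\sigma(u)<\infty\quad\text{and}\quad v^{-1/2}U_{\sigma(u)}\ge b(u)+\kappa .
$$

**Theorem 4 (Exact monitoring boundaries).** Let $v\ge1$ and $\epsilon=v^{-1/8}$.

(a) Under Assumption 1 and $H_0(1)$, the test with shift $\kappa$ rejects with probability at most $\operatorname{pr}(D_\epsilon>\kappa-4\epsilon)+8\epsilon$.

(b) Let $\kappa_v$ be the smallest $\kappa\ge0$ for which this bound is at most $\alpha$, with $\kappa_v=\infty$ if there is none. The test with shift $\kappa_v$ has level $\alpha$ for every $v$, and $\kappa_v\to0$. In the setting of Theorem 3, its power converges to
$$
\operatorname{pr}\{W(u)+\delta u\ge b(u)\text{ for some }u\in\mathcal J\}.
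$$

With $\kappa=0$, part (a) also shows that the unshifted boundary is asymptotically valid, uniformly over all hazards and all adaptive designs satisfying Assumption 1.

### 4.4 Comparing the tests

The tests in Corollary 1 need no correction at any sample size, and they are the ones intended for use. The e-process (4) suits trials with a target hazard ratio, and trials whose evidence may later be combined with other studies. The pair $(U,V)$ suits monitoring on the information scale.

Theorem 4 shows that exactness costs no asymptotic power for any of these boundaries. Its constants are far too crude to make the shift $\kappa_v$ useful at realistic sample sizes. We have not measured finite-sample power by simulation.

## 5 Future directions

### 5.1 Efficiency under adaptive allocation

Validity holds for all designs satisfying Assumption 1, but we prove efficiency only under Assumption 2. If the allocation ratio drifts, recursion (3) mainly compares patients who entered at similar times. The best attainable growth rate in that setting remains open, as does the optimal order of the loss in Theorem 2.

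### 5.2 Prognostic information

Discrete baseline strata can be handled by keeping a separate account for each stratum. Adaptations based on surrogate measurements of patients still at risk generally violate Assumption 1, which is the difficulty raised by Bauer and Posch (2004). Exact efficient tests with such measurements, or with continuous covariates, require further work.

## References

Andersen, P. K., Borgan, Ø., Gill, R. D., and Keiding, N. (1993). *Statistical Models Based on Counting Processes*. Springer.

Bauer, P. and Posch, M. (2004). Letter on modification of the sample size and the schedule of interim analyses in survival trials based on data inspections. *Statistics in Medicine*, 23.

Bilias, Y., Gu, M., and Ying, Z. (1997). Towards a general asymptotic theory for Cox model with staggered entry. *Annals of Statistics*, 25.

Fan, X., Grama, I., and Liu, Q. (2015). Exponential inequalities for martingales with applications. *Electronic Journal of Probability*, 20.

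Gibbs, I. and Candès, E. (2021). Adaptive conformal inference under distribution shift. *Advances in Neural Information Processing Systems*, 34.

Grünwald, P., de Heide, R., and Koolen, W. (2024). Safe testing. *Journal of the Royal Statistical Society, Series B*, 86.

Gu, M. and Lai, T. L. (1991). Weak convergence of time-sequential censored rank statistics with applications to sequential testing in clinical trials. *Annals of Statistics*, 19.

Jones, D. and Whitehead, J. (1979). Sequential forms of the log rank and modified Wilcoxon tests for censored data. *Biometrika*, 66.

Lu, S., Yi, Y., Qu, Y., Liu, H. K., Ye, T., and Ding, P. (2025). Estimating treatment effects with competing intercurrent events in randomized controlled trials. arXiv:2503.03049.

Luo, X., Xu, G., and Ying, Z. (2013). Sequential analysis of the Cox model under response dependent allocation. *Statistica Sinica*, 23.

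Neely, M. J. (2010). *Stochastic Network Optimization with Application to Communication and Queueing Systems*. Morgan & Claypool.

O'Brien, P. C. and Fleming, T. R. (1979). A multiple testing procedure for clinical trials. *Biometrics*, 35.

Ramdas, A., Ruf, J., Larsson, M., and Koolen, W. (2022). Testing exchangeability: fork-convexity, supermartingales and e-processes. *International Journal of Approximate Reasoning*, 141.

Robins, J. M. and Rotnitzky, A. (1992). Recovery of information and adjustment for dependent censoring using surrogate markers. In *AIDS Epidemiology: Methodological Issues*. Birkhäuser.

Sellke, T. and Siegmund, D. (1983). Sequential analysis of the proportional hazards model. *Biometrika*, 70.

Slud, E. V. (1984). Sequential linear rank tests for two-sample censored survival data. *Annals of Statistics*, 12.

ter Schure, J., Pérez-Ortiz, M. F., Ly, A., and Grünwald, P. (2024). The anytime-valid logrank test: error control under continuous monitoring with unlimited horizon. *New England Journal of Statistics in Data Science*, 2.

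Tsiatis, A. A. (1982). Repeated significance testing for a general class of statistics used in censored survival analysis. *Journal of the American Statistical Association*, 77.

# Supplementary Material

Section S1 states the standard facts that we use and proves a lemma on the recursion. Section S2 proves the results in the order in which they appear.

## S1 Additional technical results

### S1.1 Standard facts

For the counting process results below, see Andersen et al. (1993, Chapter II).

**(F1)** Under Assumption 1, let $f$ be bounded and predictable. Then $\mathcal M(f)$ is a local martingale with predictable variation $\mathcal X(f^2\lambda_A)$. If also $f\ge-1$, its stochastic exponential
$$
\prod_{i:N_i(s)=1}\{1+f_i(T_i)\}\,\exp\{-\mathcal X_s(f\lambda_A)\}
$$
is a nonnegative local martingale.

**(F2)** A nonnegative local martingale $G$ with constant initial value satisfies $E(G_\sigma)\le G_0$ at finite stopping times. It also satisfies Ville's inequality, $\operatorname{pr}(\sup_sG_s\ge x)\le G_0/x$.

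**(F3)** Let $X_v$ be local martingales started at zero, with jumps bounded by constants tending to zero. If their predictable variations at $u$ converge in probability to $u$ for each $u\le u_0$, then $X_v\Rightarrow W$ on $[0,u_0]$. This is Rebolledo's theorem.

### S1.2 Accuracy of the recursion

The following lemma uses Proposition 1, whose proof in Section S2.2 does not depend on it.

**Lemma S1.** Under Assumption 2, let the hazards be arbitrary and let $\theta\in(0,1]$. Put $\bar\theta=1-(1-\theta)\pi$, $q^*=\pi/\bar\theta$ and $d=d(s)$. Then
$$
E\,\mathcal X_s\{(q-q^*)^2\lambda_A\}\le3\theta^{-3}d^{2/3},\qquad
E\sup_{s'\le s}|\mathcal X_{s'}(h\bar\lambda)|\le3\theta^{-1}d^{1/3}.
$$

*Proof.*

**Step 1.** Fix $t$ with $y(t)>0$, and condition on all the indicators $Y_i(t)$. The arms of the patients with $Y_i(t)=1$ are then independent Bernoulli$\{\pi(t)\}$ variables.

For the $m$th such patient, let $x_m$ be the value of $q-q^*$ and let $g_m$ be the value of $h$. Put $\gamma_m=m^{-1/3}$. We have
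$$
|x_m|\le1/\theta,\qquad |g_m|\le1/\theta,\qquad E(g_m\mid x_m)=\bar\theta x_m,\qquad \bar\theta\ge\theta .
$$
Hence $\tilde x_m=x_m-\gamma_mg_m$ satisfies
$$
E(\tilde x_m^2)\le(1-2\theta\gamma_m)E(x_m^2)+\gamma_m^2/\theta^2 .
$$

By (S2) below, $q^*+\tilde x_m\in[0,1/\theta]$, and $q^*+x_{m+1}$ is this number multiplied by $\{m/(m+1)\}^{1/3}$. Thus $|x_{m+1}-\tilde x_m|\le1/(3m\theta)$, and
$$
x_{m+1}^2\le\tilde x_m^2+\frac{2}{3m\theta^2}\le\tilde x_m^2+\frac{2\gamma_m^2}{3\theta^2}.
$$
Combining the last two displays gives
$$
2\theta E(x_m^2)\le\frac{E(x_m^2)-E(x_{m+1}^2)}{\gamma_m}+\frac{5\gamma_m}{3\theta^2}.
$$
Sum over $m\le R$. Summation by parts bounds the first terms by $R^{1/3}/\theta^2$, and $\sum_{m\le R}\gamma_m\le\frac32R^{2/3}$. Therefore
$$
\sum_{m\le R}E(x_m^2)\le2\theta^{-3}R^{2/3}.
$$

**Step 2.** Let $R(t)=\sum_{i\le n(s-t)}Y_i(t)$, with mean $\nu(t)=n(s-t)y(t)$. The pair $\{Y_i(t),A_i\}$ is independent of $q_i(t)$, so
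$$
E\{Y_i(q_i-q^*)^2\lambda_{A_i}\}=\bar\lambda\,E\{Y_i(q_i-q^*)^2\}.
$$
Step 1 and Jensen's inequality bound the first quantity in the lemma by
$$
2\theta^{-3}\int_0^s\nu^{2/3}\bar\lambda\,dt .
$$

For $s'\le s$, the recursion gives
$$
\mathcal X_{s'}(h\bar\lambda)=-\int_0^{s'}B_{n(s'-t)+1}(t)\bar\lambda(t)\,dt .
$$
Proposition 1 and Jensen's inequality bound the second quantity by $\theta^{-1}\int_0^s\nu^{1/3}\bar\lambda\,dt$.

**Step 3.** Put $F(t)=\int_t^s\nu\bar\lambda$, so that $F(0)=d$. We have
$$
\int_t^\infty y\bar\lambda=\operatorname{pr}(t\le T_i\le C_i,\ T_i<\infty)\le y(t).
$$
Since $n(s-t)$ is nonincreasing in $t$, it follows that $F(t)\le\nu(t)$. Also, $\nu\bar\lambda=0$ almost everywhere on $\{F=0\}$. For $\beta\in(0,1)$, therefore,
$$
\int_0^s\nu^\beta\bar\lambda\,dt\le\int_{\{F>0\}}F^{\beta-1}\,(-dF)=d^\beta/\beta .
$$
Take $\beta=2/3$ and $\beta=1/3$. ∎

## S2 Proofs

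### S2.1 Proof of Theorem 1

Under $H_0(r)$, we have $f_i\lambda_{A_i}\le h_i\lambda_0$. This is an equality for controls. For treated patients it follows from $h_i\le0$ and $\lambda_1/r\ge\lambda_0$.

The patients with $e_i+t\le s$ are exactly $1,\ldots,n(s-t)$. Hence (1) gives
$$
\mathcal X_s(f\lambda_A)\le\int_0^s\Big\{\sum_{i\le n(s-t)}Y_i(t)h_i(t)\Big\}\lambda_0(t)\,dt\le0. \tag{S1}
$$
Together with (F1), this proves (a).

By (F1), $G_s=\mathcal E_s\exp\{-\eta\mathcal X_s(f\lambda_A)\}$ is a nonnegative local martingale with $G_0=1$. By (S1), $\mathcal E_s\le G_s$ for all $s$. Part (b) follows from (F2). ∎

### S2.2 Proof of Proposition 1

Fix $t$. We show by induction that $q_i\in[0,1/\theta]$, starting from $q_1=0$. If $Y_i=0$, nothing changes. If $Y_i=1$, put $\gamma=m_i^{-1/3}\le1$. Then
$$
\frac{B_{i+1}}{m_i^{1/3}}=q_i-\gamma h_i
=(1-\gamma\theta^{A_i})\,q_i+\gamma\theta^{A_i}\,\frac{A_i}{\theta^{A_i}}\in[0,1/\theta], \tag{S2}
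$$
because it is a convex combination of two points of that interval. Dividing $B_{i+1}$ by the larger number $m_{i+1}^{1/3}$ keeps it in the interval, which completes the induction. Applying (S2) to the last patient $i\le n$ with $Y_i=1$ gives the bound on $B_{n+1}$. If there is no such patient, $B_{n+1}=0$.

It follows that $h_i\in[-1,0]$ for treated patients and $h_i\in[0,1/\theta]$ for controls. Also, $\sum_{i\le n}Y_ih_i=-B_{n+1}\le0$. Thus (1) holds.

It remains to check predictability. The weight $h_i(t)$ is a function of $A_1,\ldots,A_i$ and $Y_1(t),\ldots,Y_{i-1}(t)$. For $j<i$ and $s>e_i$,
$$
Y_j(s-e_i)=1\{e_j+T_j\wedge C_j\ge s-(e_i-e_j)\}.
$$
This is left-continuous in $s$. It is known at time $s$ because $e_i\ge e_j$. Therefore $h_i(s-e_i)1(s>e_i)$ is adapted and left-continuous, and hence predictable. ∎

### S2.3 Proof of Corollary 1

Part (a) follows from Theorem 1(b), since
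$$
1+(1-\theta)h_i=\theta^{A_i}\{1+(1-\theta)q_i\}.
$$

For (b), the function $\{z-\log(1+z)\}/z^2$ is decreasing on $(-1,\infty)$. Since $\eta h_i\ge-\eta$, we obtain
$$
\log(1+\eta h_i)\ge\eta h_i-\psi(\eta)h_i^2,
$$
an inequality also used by Fan et al. (2015). Thus $\exp\{\eta U_s-\psi(\eta)V_s\}\le\mathcal E_s$, and Theorem 1(b) applies.

For (c), the condition $\eta(r)\le r$ makes every factor in (2) nonnegative. Apply Theorem 1(b) at $r=r_0$. ∎

### S2.4 Proof of Theorem 2

Put $w=1+\eta h$ and $\rho=w/w^*=\bar\theta(1+\eta q)$. Since $1+\eta q^*=1/\bar\theta$, we have $\rho-1=\eta\bar\theta(q-q^*)$. Also $\rho\ge\theta$. Hence
$$
|\log\rho|\le\frac{\eta}{\theta}|q-q^*|,\qquad
0\le\rho-1-\log\rho\le\frac{(\rho-1)^2}{\rho}\le\frac{\eta^2}{\theta}(q-q^*)^2. \tag{S3}
$$

Using $(w^*-1)\bar\lambda=\eta h\bar\lambda-(\rho-1)\lambda_A$ in (5) gives the identity
$$
\log L-\log\mathcal E^\theta
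=-\mathcal M(\log\rho)+\mathcal X\{(\rho-1-\log\rho)\lambda_A\}-\eta\,\mathcal X(h\bar\lambda).
$$
We bound the expected supremum over $[0,s]$ of the absolute value of each term.

- By Doob's inequality, (F1), (S3) and Lemma S1, the first term contributes at most $2\sqrt3\,\theta^{-5/2}\eta d^{1/3}$.
- By (S3) and Lemma S1, the second contributes at most $3\theta^{-4}\eta^2d^{2/3}$.
- By Lemma S1, the third contributes at most $3\theta^{-1}\eta d^{1/3}$.

Their sum is at most $\Delta$, which proves (a).

On $\mathcal F_s$, $\log L$ is bounded and the true law is equivalent to $P^*$. Since $P^*$ is a null law,
$$
E(\mathcal E'_\sigma/L_\sigma)=E_{P^*}(\mathcal E'_\sigma)\le1 .
$$
Jensen's inequality gives the first inequality in (b), and part (a) gives the second.

For (c), the second term of (5) has mean zero because $E\{w_i^*(t)\mid Y_i(t)=1\}=1$. Consequently,
$$
E(\log L_s)=\int_0^s n(s-t)y(t)\bar\lambda(t)K(t)\,dt,
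$$
where $K$ is the Kullback–Leibler divergence of Bernoulli$(\pi\theta/\bar\theta)$ from Bernoulli$(\pi)$. The two success probabilities differ by $\eta\pi(1-\pi)/\bar\theta$. Pinsker's inequality therefore gives $K\ge2\eta^2\{\pi(1-\pi)\}^2$. Jensen's inequality for the probability density $n(s-t)y(t)\bar\lambda(t)/d$ proves (c). ∎

### S2.5 Proof of Theorem 3

Here $\theta=1$ and $|h|\le1$. Put $h_i^*=\pi-A_i$, so that $h-h^*=q-q^*$. All orders below are uniform over $s\le s_v$. Lemma S1 with the Cauchy–Schwarz inequality, and Doob's inequality, give
$$
\mathcal N(|h-h^*|)=O_P(v^{5/6}),\qquad
\mathcal M(f)=O_P(v^{1/2})\ \text{ for each predictable } f \text{ with } |f|\le1. \tag{S4}
$$

**Step 1.** For fixed $s$, the variable $\mathcal N_s\{(h^*)^2\}$ is a sum of independent terms in $[0,1]$, and its variance is at most $d(s)$. Its mean is
$$
\int_0^s n(s-t)\,y\,\pi(1-\pi)\{(1-\pi)\lambda_1+\pi\lambda_0\}\,dt=I(s)\{1+O(v^{-1/2})\}.
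$$
The process is nondecreasing, and $I$ is continuous with $I(s_v)=O(v)$. Apply Chebyshev's inequality on a fixed finite grid of values of $I/v$, and then refine the grid. This gives $\mathcal N\{(h^*)^2\}=I+o_P(v)$ uniformly. By (S4), $V=I+o_P(v)$. In particular, $\sigma(1)\le s_v$ with probability tending to one.

**Step 2.** Since $\lambda_A=\bar\lambda+h^*(\lambda_0-\lambda_1)$,
$$
U=\mathcal M(h)+\mathcal X(h\bar\lambda)+\delta v^{-1/2}\mathcal X(hh^*\lambda_0).
$$
The middle term is $O_P(v^{1/3})$ by Lemma S1. We have $\lambda_0=\lambda_A\{1+O(v^{-1/2})\}$ and $E\mathcal X_{s_v}(\lambda_A)=O(v)$. Together with (S4), these give
$$
\mathcal X(hh^*\lambda_0)=\mathcal N(hh^*)+O_P(v^{1/2})=V+O_P(v^{5/6}).
$$
Therefore
$$
v^{-1/2}U=v^{-1/2}\mathcal M(h)+\delta V/v+o_P(1). \tag{S5}
$$

**Step 3.** The predictable variation $\Gamma=\mathcal X(h^2\lambda_A)$ is continuous, and it equals $V+O_P(v^{1/2})$ by (S4). Define
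$$
\tau(u)=\inf\{s:\Gamma_s>uv\}\wedge s_v,\qquad X_v(u)=v^{-1/2}\mathcal M_{\tau(u)}(h).
$$
The martingale $\mathcal M(h)$ is constant wherever $\Gamma$ is constant. Hence $X_v$ has jumps of size at most $v^{-1/2}$, and
$$
v^{-1/2}\mathcal M_s(h)=X_v(\Gamma_s/v)\qquad(s\le s_v).
$$
The predictable variation of $X_v$ is $\min(u,\Gamma_{s_v}/v)$. By Step 1 and (F3), $X_v\Rightarrow W$ on $[0,u_0]$ for some $u_0>1$.

Finally, $uv\le V_{\sigma(u)}\le uv+1$, so $\Gamma_{\sigma(u)}/v\to u$ uniformly on $[0,1]$ in probability. The limit $W$ has continuous paths, so (S5) proves the theorem. ∎

### S2.6 Proof of Theorem 4

We use a Lindeberg-type smoothing argument.

**Step 1.** Define the open set
$$
\mathcal O=\{(x,z):\ x>b(u)+\kappa-2\epsilon\text{ and }|z-u|<3\epsilon^2\text{ for some }u\in\mathcal J\}.
$$
Let $g(x,z)$ be the probability that $(x+W(u),z+u)\in\mathcal O$ for some $u\ge0$. Then $g=1$ on $\mathcal O$. The Markov property gives
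$$
E\,g(x+W(u),z+u)\le g(x,z)\qquad(u\ge0).
$$

Let $\phi(x,z)=E\,g(x+\zeta_1,z+\zeta_2)$. Here $\zeta_1$ is a sum of three uniform variables on $[-\epsilon/2,\epsilon/2]$, $\zeta_2$ is a sum of two uniform variables on $[-\epsilon^2/2,\epsilon^2/2]$, and all five are independent. Since $|\zeta_1|\le3\epsilon/2$ and $|\zeta_2|\le\epsilon^2$,
$$
\begin{gathered}
\phi(x,z)=1\quad\text{if }x\ge b(u)+\kappa\text{ and }u\le z\le u+\epsilon^2\text{ for some }u\in\mathcal J,\\
\phi(0,0)\le\operatorname{pr}(D_\epsilon>\kappa-4\epsilon).
\end{gathered}\tag{S6}
$$

Differentiating a uniform average produces a difference quotient, and $0\le g\le1$. Hence $\phi_x$, $\phi_{xx}$ and $\phi_z$ are bounded and continuous. Moreover, $\phi_{xx}$ is $4\epsilon^{-3}$-Lipschitz in $x$, while $\phi_z$ is $2\epsilon^{-3}$-Lipschitz in $x$ and $2\epsilon^{-4}$-Lipschitz in $z$.

The function $\phi$ inherits the Markov inequality from $g$. Letting $u\downarrow0$ in that inequality gives $\phi_z+\phi_{xx}/2\le0$. For $|a|\le\epsilon$, Taylor's formula now yields
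$$
\phi(x+a,z+a^2)-\phi(x,z)-a\phi_x(x,z)
\le\frac{2|a|^3}{3\epsilon^3}+\frac{2|a|^3}{\epsilon^3}+\frac{a^4}{\epsilon^4}
\le\frac{4|a|^3}{\epsilon^3}. \tag{S7}
$$

**Step 2.** Let $X=v^{-1/2}\mathcal M(h)$ and $Z=V/v$, both stopped at $\sigma(1)$. The process $X$ has finite variation on bounded intervals. Its jumps $a$ satisfy $|a|\le v^{-1/2}\le\epsilon$, and $Z$ is the sum of their squares. Since $Z\le1+1/v\le2$, we have
$$
\sum|a|^3\le2v^{-1/2}=2\epsilon^4 .
$$
The change-of-variables formula and (S7) give
$$
0\le\phi(X_s,Z_s)\le\phi(0,0)+8\epsilon+\int_0^s\phi_x(X_{s'-},Z_{s'-})\,dX_{s'} .
$$
The right-hand side is thus a nonnegative local martingale.

Suppose the test rejects at $\sigma(u)$. Theorem 1(a) gives $X_{\sigma(u)}\ge b(u)+\kappa$, and $u\le Z_{\sigma(u)}\le u+1/v\le u+\epsilon^2$. By (S6), the local martingale is at least one at that time. Ville's inequality and (S6) prove (a).

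**Step 3.** The bound in (a) is nonincreasing and right-continuous in $\kappa$. So $\kappa_v$ is well defined, and the test with that shift has level $\alpha$.

The variable $D_0$ is the sum of $W(\min\mathcal J)$ and an independent variable, so it has a positive density on the real line. Also, $D_\epsilon\downarrow D_0$ almost surely as $\epsilon\downarrow0$. For every $\kappa>0$,
$$
\limsup_{v\to\infty}\{\operatorname{pr}(D_\epsilon>\kappa-4\epsilon)+8\epsilon\}\le\operatorname{pr}(D_0\ge\kappa)<\alpha .
$$
Hence $\kappa_v\to0$.

By the same decomposition, $\max_{u\in\mathcal J}\{W(u)+\delta u-b(u)\}$ has no atoms. Theorem 3 and the continuous mapping theorem then give the limiting power. ∎
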